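\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,a4wide,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\rist}{Rist}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Rel}{\mathrm{Rel}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title[The congruence subgroup problem for Hanoi towers groups]{The congruence subgroup problem for the Hanoi towers groups and their generalizations}
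\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20E08; Secondary 20E18, 20E26, 20F65}
\keywords{branch groups, Hanoi towers groups, congruence kernel, rigid kernel}

\begin{abstract}
We determine the profinite completions and congruence kernels of Skipper's generalizations $G_n$ of the Hanoi towers group, and the kernels of all their level transitive subgroups of finite index. The method also applies to the Hanoi towers group on $n$ pegs. We prove that this group is branch for every $n\geq3$, that it is regular branch only for $n=3$, and that it is never just infinite, and we compute its branch and rigid kernels. Finally, we solve the congruence subgroup problem for all spinal Hanoi groups on $n\geq7$ letters which induce the alternating or symmetric group on the first level. Every finite group is the rigid kernel of one of them.
\end{abstract}

\maketitle

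\section*{Introduction}

A branch group $G$ has three natural completions: the profinite completion $\widehat G$, the completion $\widetilde G$ along the rigid stabilizers, and the closure $\overline G$ in the automorphism group of the tree $\T$. The congruence subgroup problem, as formulated by Bartholdi, Siegenthaler and Zalesskii \cite{BSZ12}, asks for the \emph{congruence kernel} $\ker(\widehat G\to\overline G)$, the \emph{branch kernel} $\ker(\widehat G\to\widetilde G)$ and the \emph{rigid kernel} $\ker(\widetilde G\to\overline G)$.

The first non-trivial branch kernels were found by Pervova \cite{Per07}. The first non-trivial rigid kernel, a Klein four-group, belongs to the Hanoi towers group on three pegs \cite{BSZ12}. Skipper \cite{Ski20} placed that group in a family $G_n$, $n\geq3$, and proved that the rigid kernel is trivial for $n\geq4$. She expressed the branch kernel through the abelianization of the maximal branching subgroup $K_n$. For $n=4$ and for odd $n\geq 5$ she bounded the exponent of this abelianization between $n-1$ and $2(n-1)$, and left its structure open. She also found subgroups $H_{n,d}$ of finite index with non-trivial, but undetermined, rigid kernel.

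Since then, Garrido and \v Suni\'c \cite{GS25} have computed the infinite rigid kernels of a dihedral variant of the family, and Saha and Krishna \cite{SK25} have constructed branch groups whose rigid kernels are not torsion. Cavalieri, Garciarena and Noce \cite{CGN26} allowed arbitrary permutations in Skipper's construction. They showed that the resulting level transitive groups are regular branch and just infinite if they contain all the elements $(1,\dots,g,\dots,g^{-1},\dots,1)$, and asked whether this condition characterizes just infiniteness. Much less is known about the groups $\Gamma_n$ of Grigorchuk and \v Suni\'c \cite{GS06}, which model the actual game on $n$ pegs. For $n\geq4$ they are weakly branch and not contracting, and whether they are branch is recorded as an open question in \cite{SK23}, \cite{SK25}.

We prove the following results. For a profinite abelian group $M$, we write $M[[\partial\T]]$ for the module of $M$-valued measures on the boundary of the tree.

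\begin{theorem*}[\ref{thm:Gn}]
For $n\geq4$, the congruence kernel of $G_n$ is the permutation module $M_n[[\partial\T]]$, where
\[
M_n\cong\begin{cases}
(\Z/3\Z)^3&\text{if $n=4$,}\\
(\Z/(n-1)\Z)^{n-1}\times\Z/\frac{n-1}{2}\Z&\text{if $n\geq5$ is odd,}\\
(\Z/(n-1)\Z)^{n}&\text{if $n\geq6$ is even.}
\end{cases}
\]
In particular its exponent is $n-1$. Moreover $K_n/K_n'\cong M_n$ for $n\geq5$, and $K_4/K_4'\cong M_4\times(\Z/2\Z)^2$.
\end{theorem*}

\begin{theorem*}[\ref{thm:hanoi}]
For every $n\geq3$, the Hanoi towers group $\Gamma_n$ is a branch group and is not just infinite. It is regular branch if and only if $n=3$. Its branch kernel is $\widehat\Z^{\,n(n-2)}[[\partial\T]]$, and its rigid kernel $\mathcal R_n$ fits in an exact sequence
\[
1\to\prod_{m\geq1}\big(\Z/(n-2)^m\Z\big)^{(n-1)(n-2)n^m}\to\mathcal R_n\to(\Z/2\Z)^{n-1}\to1 .
\]
\end{theorem*}

The next theorem shows how much of the behavior of $G_n$ is independent of the particular permutations defining it.

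\begin{theorem*}[\ref{thm:spinal}, \ref{cor:every}]
Let $G$ be a spinal Hanoi group on $n\geq7$ letters which induces $A_n$ or $S_n$ on the first level. Then $G$ is regular branch, its rigid kernel is finite, and its branch kernel is $\widehat M[[\partial\T]]$ for a finitely generated abelian group $M$. Both $M$ and the rigid kernel are given explicitly by the defining permutations. Every finite group occurs as the rigid kernel.
\end{theorem*}

This also answers the question of \cite{CGN26} in the negative (Remark \ref{rem:question}). Some hypothesis on the first level is necessary, since the groups of \cite{GS25} are spinal Hanoi groups. We do not treat smaller permutation groups, nor the finitely many remaining groups with $n\leq6$.

\begin{theorem*}[\ref{thm:finiteindex}]
A level transitive subgroup of finite index in $G_n$, $n\geq4$, has trivial rigid kernel if it contains a level stabilizer of $G_n$, and infinite rigid kernel otherwise. The rigid kernel of $H_{n,d}$ is the group of measures of total mass zero in $(\Z/d'\Z)[[\partial\T]]$, where $d'=d/\gcd(d,2)$.
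\end{theorem*}

All four results rest on Theorem \ref{thm:general}, which expresses the kernels through one endomorphism of the abelianization of a suitable subgroup of finite index. In Section \ref{sec:groups} we find this subgroup in each family. In Section \ref{sec:ab} we compute its abelianization and the endomorphism. Section \ref{sec:csp} describes the completions and kernels, and Section \ref{sec:finiteindex} treats subgroups of finite index.

\subsection{Notation}
Groups act on the right, $g^h=h^{-1}gh$, and commutators are left normed. The derived subgroup of $G$ is $G'$ and the lower central series is $\gamma_r(G)$. The sign of a permutation takes values in $\Z/2\Z$.

\section{The groups}\label{sec:groups}

Let $n\geq3$ and $X=\{1,\dots,n\}$, and let $\T$ be the tree of finite words $X^*$. We write $g\in\Aut(\T)$ as $(g_1,\dots,g_n)\sigma$, so that $(gh)_x=g_xh_{x^g}$. Iterating gives a \emph{state} $g_v=\pi_v(g)$ and a \emph{label} $g(v)\in S_n$ at each vertex $v$. We put $\sgn g=\sgn g(\varnothing)$. The automorphism with state $g$ at $v$ and trivial labels outside the subtree at $v$ is $v*g$, and $X^m*K=\prod_{|v|=m}v*K$.

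For $G\leq\Aut(\T)$, the stabilizers of a vertex and of a level are $\Stab_G(v)$ and $\Stab_G(m)$; the symbol $\Stab_G(1)$ always refers to the level. The rigid stabilizers are $\rist_G(v)=G\cap(v*\Aut(\T))$ and $\rist_G(m)=\prod_{|v|=m}\rist_G(v)$. The \emph{root group} of $G$ is its image in $S_n$. The group is \emph{self-similar} if it contains the states of its elements, and \emph{self-replicating} if moreover $\pi_x(\Stab_G(x))=G$ for $x\in X$. A self-replicating group with transitive root group is level transitive.

A level transitive group is \emph{branch} if every $\rist_G(m)$ has finite index. A level transitive self-similar group is \emph{regular branch} if it has a \emph{branching subgroup}, that is, a subgroup $K$ of finite index with $X*K\leq K$. For finitely generated $G$, this happens exactly when the indices $|G:\pi_v(\rist_G(v))|$ are bounded, and then $\bigcap_v\pi_v(\rist_G(v))$ is the maximal branching subgroup.

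\begin{definition}
For $\sigma\in S_n$ fixing $y$, let $a(\sigma,y)$ have root label $\sigma$, state $a(\sigma,y)$ at $y$, and trivial states at the other letters. A \emph{spinal Hanoi group} is a group generated by a set of such elements. (In \cite{CGN26} there is one generator for each $y$.) Skipper's group $G_n$ is generated by the $a_i=a(\sigma_i,i)$, where $\sigma_i=(1,\dots,i-1,i+1,\dots,n)$.

The \emph{Hanoi towers group} $\Gamma_n$ is generated by the involutions $a_{ij}=a_{ji}$, $i\neq j$, where $a_{ij}$ has root label $(i,j)$, trivial states at $i$ and $j$, and state $a_{ij}$ at all other letters.
\end{definition}

These groups are self-replicating whenever the root group is transitive. Indeed, a generator $a$ has state $a$ at some letter $y$ which it fixes. A shortest word $w$ taking $x$ to $y$ has $w_x=1$, so $waw^{-1}$ fixes $x$ and has state $a$ there.

\begin{definition}
A finitely generated self-similar group $L$ is \emph{ample} if
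\begin{enumerate}
\item the map $(\pi_x,\pi_y):\Stab_L(1)\to L\times L$ is onto for all $x\neq y$, and
\item the root group is $S_n$, or it is $A_n$ with $n\geq5$, or $n=4$, it is $A_4$ and $L/L'$ is finite of odd order.
\end{enumerate}
A \emph{diagonal extension} of $L$ is a self-similar group $G$ containing $L$ as a normal subgroup of finite index, such that $g_xL=\beta(gL)$ for some $\beta\in\Aut(G/L)$ and all $g\in G$, $x\in X$. We allow $G=L$.
\end{definition}

Our groups become diagonal extensions after a change of basis, in the sense of \cite{Nek05}.

\begin{observation}\label{obs:basis}
Let $G$ be self-similar and let $\theta:G\to D$ be an epimorphism. Suppose that $\beta\in\Aut(D)$ and $u_x\in D$ satisfy
\begin{equation}\label{eq:diag}
u_x\theta(g_x)=\beta(\theta(g))\,u_{x^g}\qquad(g\in G,\ x\in X).
\end{equation}
Choose $t_x\in G$ with $\theta(t_x)=u_x$ and define $\phi=(t_1^{-1}\phi,\dots,t_n^{-1}\phi)\in\Aut(\T)$. Then $(g^\phi)_x=(t_xg_xt_{x^g}^{-1})^\phi$. Thus, on identifying $G$ with $G^\phi$, the state of $g$ at $x$ becomes $t_xg_xt_{x^g}^{-1}$, whose image in $D$ is $\beta(\theta(g))$.
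\end{observation}

Conjugation by $\phi$ does not affect the three kernels. Since every state of $\phi$ lies in $G\phi$, it does not affect the indices $|G:\pi_v(\rist_G(v))|$ either.

To verify ampleness we use the subgroups $N_x=\{g\in\Stab_G(x)\mid g_x=1\}$. They are permuted by conjugation.

\begin{lemma}\label{lem:R}
Let $G$ be self-replicating with root group containing $A_n$, and suppose that $N_x\not\leq\Stab_G(1)$. Then $R=\pi_y(\Stab_G(1)\cap N_x)$ is normal in $G$ and does not depend on the distinct letters $x,y$. If $n\geq7$, then $R=\pi_y(\Stab_L(y))$, where $L=\langle N_x\mid x\in X\rangle$.
\end{lemma}

\begin{proof}
The group $\Stab_G(y)$ is primitive on $X\setminus\{y\}$, so its normal subgroup $N_y$ is transitive there. Hence $\pi_y(\Stab_G(x)\cap\Stab_G(y))=G$, and $R$ is normal. It is independent of $x$ and $y$ by double transitivity.

Let $n\geq7$, and denote images in $(G/R)\wr S_n$ by a dot. By the definition of $R$, the group $\dot N_x$ embeds in $S_n$. Its image is non-trivial and normal in the point stabilizer of the root group, so it contains $\Alt(X\setminus\{x\})$. Thus an even permutation $\sigma$ fixing $x$ has a unique lift $\sigma^{(x)}\in\dot N_x$. For $\sigma,\rho\in\Alt(X\setminus\{x,y\})$ we have $[\sigma^{(x)},\rho^{(y)}]\in\dot N_x\cap\dot N_y$. Since $A_{n-2}$ is perfect, the lift does not depend on the choice of fixed letter.

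The group $A_n$ has Carmichael's presentation with generators $c_i=(1,2,i)$, $3\leq i\leq n$, and relations $c_i^3=(c_ic_j)^2=1$ for $i\neq j$; see \cite{CM80}. The permutations in each relation have a common fixed letter. So the lifts of the $c_i$ generate a subgroup $B$ mapping isomorphically onto $A_n$. By conjugation, $B$ contains the lifts of all $3$-cycles. Hence $B$ is normal in $\dot G$, and its stabilizer of $y$ lies in $\dot N_y$. As $B$ is transitive, $\dot L=B\dot N_y$, and the stabilizer of $y$ in $\dot L$ is $\dot N_y$. This says that $\pi_y(\Stab_L(y))\leq R$. The other inclusion is clear.
\end{proof}

\begin{proposition}\label{prop:Gn}
For $n\geq4$, the group $G_n$ is ample.
\end{proposition}

\begin{proof}
Read indices modulo $n$. The element $b=a_ia_{i+1}^{-1}$ has root label $(i,i-1,i+1)$, and its only non-trivial first level states are $a_i$ at $i$ and $a_{i+1}^{-1}$ at $i-1$. So the root group contains $A_n$. Condition (2) follows, as the generators of $G_4$ have order $3$.

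Lemma \ref{lem:R} applies because $b\in N_{i+2}$. The state of $b^3$ at $i$ is $b$, so $b\in R$. Therefore all the $a_i$ have the same image $a$ in $G_n/R$, and $a^{n-1}=1$. The element $(a_1\cdots a_n)^2$ lies in $\Stab_{G_n}(1)\cap N_2$. Its state at the letter $1$ is $(a_1a_3\cdots a_{n-1})^2$ for even $n$, and $a_1a_3\cdots a_na_2a_4\cdots a_{n-1}$ for odd $n$. Hence $a^n=1$, so $R=G_n$. This gives (1).
\end{proof}

\begin{proposition}\label{prop:hanoi}
Let $D$ be the elementary abelian $2$-group with basis $u_1,\dots,u_{n-1}$, and put $u_n=1$. Then $\theta(a_{ij})=u_iu_j$ defines an epimorphism $\Gamma_n\to D$ satisfying \eqref{eq:diag} with $\beta=1$. After the change of basis, $L=\ker\theta$ is ample with root group $S_n$, and $\Gamma_n$ is a diagonal extension of $L$.
\end{proposition}

\begin{proof}
Let $F$ be the free product of the groups $\langle a_{ij}\rangle$, with states defined by the same recursion. On $F$ the map $\theta$ is defined, and \eqref{eq:diag} holds since it holds for the generators. If $w\in F$ is trivial in $\Gamma_n$, it follows that $\theta(w)=\theta(w_v)$ for every $v$. A word beginning with $a_{ij}$ has a shorter state at $i$, so some $w_v$ is empty. Thus $\theta$ descends to $\Gamma_n$.

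For distinct $i,j,k$ let $t_{ijk}=a_{ij}a_{jk}a_{ki}\in L$. Modulo the normal closure of these elements, $\Gamma_n$ is generated by the $n-1$ commuting involutions $a_{in}$, so that normal closure is $L$. Now $t_{ijk}$ lies in $N_i$ and has root label $(j,k)$, state $a_{jk}$ at $j$, and state $a_{ij}a_{ki}$ at $k$. In particular $L$ has root group $S_n$, and Lemma \ref{lem:R} applies to $\Gamma_n$. The state of $t_{ijk}^2$ at $j$ is $a_{jk}a_{ij}a_{ki}$, a conjugate of $t_{ijk}^{-1}$, so $L\leq R$. By \eqref{eq:diag} we have $N_x\leq L$ and $R\leq L$. The change of basis does not alter $N_x$ or $R$, so $L$ is ample.
\end{proof}

For spinal Hanoi groups we need a fact about Cayley graphs. Its first part is Mader's theorem on edge connectivity \cite{Mad71}, and the proof is the classical argument with minimal cuts.

\begin{lemma}\label{lem:cut}
Let a group $D$ be generated by a symmetric set $\Sigma$ of $k$ non-trivial elements. An \emph{exit} of a finite set $Y\subseteq D$ is a pair $(g,s)\in Y\times\Sigma$ with $gs\notin Y$. Let $c(Y)$ be the number of exits.
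\begin{enumerate}
\item If $Y$ is non-empty and proper, then $c(Y)\geq k$.
\item If $|Y|\geq2$, $|D\setminus Y|\geq2$, and each $s\in\Sigma$ occurs in exactly one exit, then $k\leq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a finite non-empty proper subset \emph{tight} if it minimizes $c$ among such sets. Left translates of tight sets are tight, and so are complements if $D$ is finite. Say that $Y$ and $Z$ \emph{cross} if $Y\cap Z$, $Y\setminus Z$, $Z\setminus Y$ and $D\setminus(Y\cup Z)$ are non-empty. Both $c(Y\cap Z)+c(Y\cup Z)$ and $c(Y\setminus Z)+c(Z\setminus Y)$ are at most $c(Y)+c(Z)$. So if tight sets $Y$ and $Z$ cross, then $Z\cap Y$ and $Z\setminus Y$ are tight.

(1) Let $Z\ni1$ be a smallest tight set. Then $|Z|\leq|D|/2$ and $Z$ crosses none of its translates. These therefore partition $D$, and $Z$ is a subgroup. Hence
\[c(Z)=|Z|\,|\Sigma\setminus Z|\geq(|\Sigma\cap Z|+1)\,|\Sigma\setminus Z|\geq k.\]

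(2) By (1), $Y$ is tight. Let $Z\ni1$ be smallest among the tight sets with $|Z|\geq2$ and $|D\setminus Z|\geq2$. If $|Z|=2$, then $k=c(Z)\geq2k-2$ and we are done. If $|Z|\geq3$, then no tight set crosses $Z$, so $Z$ is again a subgroup. The set $Y$ crosses no left coset of $Z$, and by minimality neither $Y$ nor its complement is properly contained in one. So $Y$ is a union of left cosets. But $k=|Z|\,|\Sigma\setminus Z|$ shows that some $s\in\Sigma$ lies in $Z$, and this $s$ occurs in no exit of $Y$, a contradiction.
\end{proof}

\begin{definition}\label{def:D}
Let $G$ be a spinal Hanoi group. For $y\in X$, let $B_y$ be the finite group generated by those generators of the form $a(\sigma,y)$, and let $F$ be the free product of the $B_y$. Form the graph on $X$ with an edge $z\to z^a$ labeled $a$ whenever $a\in B_y$ and $z\neq y$. Let $\Lambda$ be the normal closure in $F$ of the labels of closed paths, and let $\theta:F\to D=F/\Lambda$ be the quotient map.
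\end{definition}

As before, elements of $F$ have states in $F$. Two consecutive syllables of a reduced word never both survive in a first level state, so states are shorter until they have at most one syllable (compare \cite{Ski20}, \cite{CGN26}). Consequently,
\begin{equation}\label{eq:contract}
\text{if $w\in\ker(F\to G)$, then $w_v=1$ in $F$ for all sufficiently long $v$.}
\end{equation}

\begin{proposition}\label{prop:spinal}
Let $G$ be a spinal Hanoi group with root group containing $A_n$, $n\geq7$. Then $D$ is finite, and $\theta$ descends to $G$ and satisfies \eqref{eq:diag} for some $\beta$ and $u_x$. For $a\in B_y$, the element $\beta^{-1}(\theta(a))$ is conjugate to $\theta(a)$. After the change of basis, the image $L$ of $\Lambda$ is ample and $G$ is a diagonal extension of $L$.
\end{proposition}

\begin{proof}
Let $j_z\in D$ be the image of the label of any path from $1$ to $z$. Define $\rho:F\to D$ by $\rho(a)=j_y\theta(a)j_y^{-1}$ for $a\in B_y$. Checking on generators gives
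\begin{equation}\label{eq:j}
j_x\theta(w)=\rho(w_x)j_{x^w}\qquad(w\in F,\ x\in X).
\end{equation}
We claim that $D$ is finite and that $\rho=\beta^{-1}\circ\theta$ for some $\beta\in\Aut(D)$. We may assume that $D\neq1$.

Put $\Sigma=\bigcup_y\theta(B_y)\setminus\{1\}$, and let $f(g)$ be the number of letters $z$ with $j_z=g$. If $s\in\Sigma\cap\theta(B_y)$, then $f$ minus the indicator function of $\{j_y\}$ is invariant under right multiplication by $s$. So $f(g)>f(gs)$ for exactly one $g$, namely $j(s):=j_y$, and there the difference is $1$. Hence $\sum_{i\geq1}c(\{f\geq i\})=|\Sigma|$. By Lemma \ref{lem:cut}(1), $f$ is a constant plus the indicator function of a finite set $Y$, and the exits of $Y$ are the pairs $(j(s),s)$.

If $Y=\{j\}$ or $D\setminus Y=\{j\}$, then $j\in j(s)\langle s\rangle$ for all $s$. So $\rho(a)=j\theta(a)j^{-1}$ for every generator. Also $D$ is finite, because $f$ has sum $n>1$.

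Otherwise $|D|\geq4$ and $|\Sigma|\leq2$, so $\Sigma$ consists of two involutions $s,t$ and $D$ is dihedral. By \eqref{eq:j}, the map $x\mapsto\rho(F)j_x$ from $X$ onto $\rho(F)\backslash D$ is $F$-equivariant. It is not injective, as the root group is not a quotient of $D$. By primitivity it is constant, so $\rho$ is onto. The involutions $j(s)sj(s)^{-1}$ and $j(t)tj(t)^{-1}$ therefore generate $D$, and so they are the images of $s$ and $t$ under an automorphism. If $D$ were infinite, $Y$ would be an interval of $n$ vertices in its Cayley graph. These involutions would be the reflections in the two edges leaving $Y$, and would generate a subgroup of index $n$. This proves the claim.

Now \eqref{eq:j} is \eqref{eq:diag} with $u_x=\beta(j_x)^{-1}$, and $\theta$ descends to $G$ by \eqref{eq:contract}. Labels of closed paths at $x$ lie in $N_x$, and $N_x\leq L$ by \eqref{eq:diag}. So $L=\langle N_x\mid x\in X\rangle$. Since $G$ is self-replicating, \eqref{eq:diag} also gives $\theta(\Stab_G(y))=D$ and $\pi_y(\Stab_L(y))=L$. By the first equality $L$ is transitive on $X$, so its root group contains $A_n$ and $N_x\not\leq\Stab_G(1)$. By the second and Lemma \ref{lem:R}, we have $R=L$. Hence $L$ is ample after the change of basis.
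\end{proof}

\section{Relations and abelianization}\label{sec:ab}

Let $L$ be ample with root group $P$. We write $V=L/L'$ additively and denote the class of $g$ by $[g]$. Define homomorphisms $\tau:V\to V$ and $\chi:V\to P/P'$, and a subgroup $M\leq V$, by
\[
\tau[g]=\sum_{x\in X}[g_x],\qquad\chi[g]=g(\varnothing)P',\qquad M=\bigcap_{i\geq0}\ker(\chi\tau^i).
\]
Then $M$ is $\tau$-invariant, and it has finite index since it contains $|P/P'|V$. The following proposition extends descriptions of first level stabilizers in \cite{Ski20} and \cite{CGN26}; see also \cite{SK25}. The long commutators in its proof are familiar from the theory of subdirect products \cite{BHMS13}.

\begin{proposition}\label{prop:member}
An element $g=(g_1,\dots,g_n)\sigma$ of $L\wr P$ lies in $L$ if and only if some $\alpha\in V$ satisfies $\tau\alpha=\sum_x[g_x]$ and $\chi\alpha=\sigma P'$. In that case $\alpha=[g]$. In particular $\ker\tau\cap\ker\chi=0$, and $\tau$ is injective on $M$.
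\end{proposition}

\begin{proof}
Let $\Phi:L\wr P\to V\times P$ send $g$ to $(\sum_x[g_x],\sigma)$. It suffices to prove that $\ker\Phi\leq L'$. Indeed $\Phi(L')=0\times P'$, so $L'$ is then the kernel of $L\wr P\to V\times P/P'$, and the statement follows.

Let $I$ be the image of $L'\cap\Stab_L(1)$ in $V^X$. It is $P$-invariant and contains $b-b^\sigma$ whenever $\sigma\in P$ and $b$ is the image of an element of $\Stab_L(1)$. We show that $I$ contains $(\alpha,-\alpha,0,\dots,0)$ for each $\alpha\in V$, and hence all vectors with sum zero. Choose $b$ with $b_1=\alpha$ and $b_2=0$.

If $P=S_n$, take $b-b^{(1,2)}$. If $P=A_n$ with $n\geq5$, then $b'=b-b^{(1,3,2)}$ is supported on $\{1,2,3\}$ and has first entry $\alpha$. So $b'-b'^{(1,4,5)}=(\alpha,0,0,-\alpha,0,\dots,0)$, and we use double transitivity. If $P=A_4$, write $b-b^{(1,2)(3,4)}=(\alpha,-\alpha,\eta,-\eta)$. Adding and subtracting its image under $(1,3)(2,4)$ gives $(\alpha+\eta)(1,-1,1,-1)$ and $(\alpha-\eta)(1,-1,-1,1)$. The two sign patterns lie in one orbit of $A_4$, so $I$ contains $2\alpha$ times each of them, and thus $4\alpha(1,-1,0,0)$. This suffices as $|V|$ is odd.

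It remains to prove that $X*L'\leq L'$. Let $r\geq2$, let $h_1,\dots,h_r\in L$, and let $x,y,z$ be distinct letters. Choose $s_1\in\Stab_L(1)$ whose image in $V^X$ is $[h_1]$ at $x$, $-[h_1]$ at $y$ and zero elsewhere. For $i\geq2$ choose $s_i$ in the same way, using $h_i$ and $z$ in place of $h_1$ and $y$. Then $[s_1,\dots,s_r]\equiv x*[h_1,\dots,h_r]$ modulo $X*\gamma_{r+1}(L)$. So $X*\gamma_{r+1}(L)\leq L'$ implies $X*\gamma_r(L)\leq L'$.

To start this descending induction, let $y_1,\dots,y_{n-1}$ be the letters other than $x$, and choose $s_i\in\Stab_L(1)$ with states $h_i$ at $x$ and $1$ at $y_i$. Then $[s_1,\dots,s_{n-1}]=x*[h_1,\dots,h_{n-1}]$, so $X*\gamma_{n-1}(L)\leq L'$.
\end{proof}

For $L=G_n$, Skipper \cite{Ski20} proved that $V\cong(\Z/(n-1)\Z)^n$, with basis the classes $[a_i]$. Clearly $\tau$ is then the identity.

For the other two families we use Fox calculus. Let $F$ be the free product introduced above, $G$ the group it maps onto, and $\Lambda=\ker(\theta:F\to D)$. States of elements of $F$ always refer to the original recursion. Put $C=\Z[D]\otimes_{\Z[F]}I_F$, where $I_F$ is the augmentation ideal, and $dw=1\otimes(w-1)$. Thus $d(gh)=dg+\theta(g)\,dh$, and $C$ is the direct sum of the modules $\Z[D]\otimes_{\Z[B]}I_B$ over the free factors $B$. Define $\partial:C\to\Z[D]$ by $\partial(dw)=\theta(w)-1$. By Crowell's exact sequence \cite{Cro61}, $d$ induces an isomorphism $\Lambda/\Lambda'\to\ker\partial$. Hence
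\[V=\ker\partial/\Rel,\qquad\text{where }\Rel=d(\ker(F\to G))\]
is a $\Z[D]$-submodule.

By \eqref{eq:diag}, the map $\Delta(w)=\sum_xu_x\,dw_x$ satisfies $\Delta(gh)=\Delta(g)+\beta(\theta(g))\Delta(h)$. So there is a $\beta$-semilinear map $T:C\to C$ with
\begin{equation}\label{eq:T}
T(dw)=\sum_{x\in X}u_x\,dw_x .
\end{equation}
For $w\in\Lambda$ the right side equals $\sum_xd(t_xw_xt_{x^w}^{-1})$, with the $t_x$ lifted to $F$. Hence $T$ preserves $\ker\partial$ and induces $\tau$ on $V$.

\begin{proposition}\label{prop:spinalab}
In the situation of Proposition \ref{prop:spinal}, $V=\Lambda/\Lambda'$ and $\tau$ is bijective. The torsion-free rank of $V$ is $1-|D|+|D|\sum_y(1-1/|\theta(B_y)|)$.
\end{proposition}

\begin{proof}
For $a\in B_y$ we have $T(da)=u_y\,da$, so $T$ is onto. It is therefore bijective on the finitely generated abelian groups $C$ and $C/\ker\partial$, and so on $\ker\partial$. By \eqref{eq:contract}, each element of $\Rel$ is killed by a power of $T$. Thus $\Rel=0$. Finally, the summand of $C$ belonging to $B_y$ has rank $|D|-|D:\theta(B_y)|$, and $\partial C$ has rank $|D|-1$.
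\end{proof}

For $\Gamma_n$ contraction is not available. We bound the relations from above by a counting argument, and from below by induction on the number of pegs.

\begin{proposition}\label{prop:hanoiab}
For the subgroup $L\leq\Gamma_n$ of Proposition \ref{prop:hanoi}, we have $V\cong\Z^{n(n-2)}$ and $\tau=(n-2)U$, where $U\in\Aut(V)$ and $\chi U=\chi$.
\end{proposition}

\begin{proof}
Put $E_{ij}=u_j\,da_{ij}$. Then
\[
C=\bigoplus_{i<j}\big(\Z[D]/(u_i+u_j)\big)E_{ij},\qquad E_{ji}=-E_{ij},\qquad\partial E_{ij}=u_i-u_j,
\]
and $T$ is multiplication by $\zeta=u_1+\dots+u_n$. Let $\omega_i:D\to\{\pm1\}$ be the character such that, for $x\neq y$, $\omega_i(u_xu_y)=-1$ exactly when $i\in\{x,y\}$. Then $\omega_i(\zeta)=\pm(n-2)$. For each ordered pair $i\neq j$, define $\lambda_{ij}:C\to\Z$ by $\lambda_{ij}(r\,da_{ij})=\omega_i(r)$, and by zero on the other summands. Note that
\begin{equation}\label{eq:sign}
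\sgn w=\sum_{i<j}\lambda_{ij}(dw)\bmod2\qquad(w\in F).
\end{equation}
Let $W\leq C$ be the submodule generated by the elements $f_{ij|kl}=(u_k-u_l)E_{ij}$ with $i,j,k,l$ distinct. The summand of $C/W$ generated by $da_{ij}$ has $\Z$-basis $da_{ij}$, $u_iu_k\,da_{ij}$, for any $k\neq i,j$. The pair $(\lambda_{ij},\lambda_{ji})$ takes this basis to $(1,1)$, $(-1,1)$. So $W$ is the common kernel of the $\lambda_{ij}$, and $C/W$ is free abelian of rank $n(n-1)$. We shall prove that $\Rel=W\cap\ker\partial$.

\smallskip\noindent\emph{Step 1: $\Rel\leq W$.} Let $w$ be a word of length $\ell$ which is trivial in $\Gamma_n$, and let $|v|=m$. The word $w_v$ is obtained from $w$ by deleting generators. An occurrence of $a_{ij}$ preceded by the prefix $w'$ survives exactly when $v^{w'}$ contains neither $i$ nor $j$. Suppose that some $a_{kl}$ with $k\notin\{i,j\}$ survives as well. Each generator changes at most one letter of a vertex, so $v^{w'}$ contains $k$ at most $\ell$ times. As $m\to\infty$, only $o((n-2)^m)$ words of length $m$ avoid $i,j$ and contain $k$ at most $\ell$ times.

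So for all but $o((n-2)^m)$ vertices $v$, the word $w_v$ either does not involve $a_{ij}$ or is a power of it. Such a power is even, since $w_v$ is trivial in $\Gamma_n$. In both cases $\lambda_{ij}(dw_v)=0$. For the remaining $v$ we have $|\lambda_{ij}(dw_v)|\leq\ell$. Iterating \eqref{eq:T} gives
\[
(n-2)^m|\lambda_{ij}(dw)|=|\lambda_{ij}(T^mdw)|\leq\sum_{|v|=m}|\lambda_{ij}(dw_v)|=o((n-2)^m).
\]
Hence $\lambda_{ij}(dw)=0$.

\smallskip\noindent\emph{Step 2: $\Z[D]/\partial W$ is free abelian of rank $n+1$.} The ideal $\partial W$ is generated by the products $(u_i-u_j)(u_k-u_l)$ with distinct indices. Put $p_i=1-u_i$ for $i<n$. Taking $l=n$ shows that all products $p_ip_j$ with $i\neq j$ agree in the quotient. Since $p_i^2=2p_i$, the quotient is spanned by $1,p_1,\dots,p_{n-1},p_1p_2$. On the other hand, the $n+1$ distinct characters $1,\omega_1,\dots,\omega_n$ vanish on $\partial W$. This proves the assertion, and shows that $\partial W$ is free abelian of rank $r_n=2^{n-1}-n-1$.

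\smallskip\noindent\emph{Step 3: $\partial:W/\Rel\to\partial W$ is an isomorphism.} For $n=3$ we have $W=0$. For $n=4$ we have $\zeta f_{ij|kl}=(u_k+u_l)(u_k-u_l)E_{ij}=0$. Together with \eqref{eq:sign}, this shows that the image of $W\cap\ker\partial$ in $V$ lies in $\ker\tau\cap\ker\chi$. It is zero by Proposition \ref{prop:member}.

Let $n\geq5$. By Step 2, it is enough to span the abelian group $W/\Rel$ by $r_n$ elements. For $Y\subseteq X$, the $a_{ij}$ with $i,j\in Y$ act on a vertex through its subsequence of letters from $Y$. So they satisfy all relations of $\Gamma_{|Y|}$. Moreover $f_{ij|kl}=(\theta(a_{jk})-\theta(a_{jl}))\,da_{ij}$ has the same expression for $Y$ as for $X$. The case of four letters therefore gives $f_{ij|kl}\equiv f_{kl|ij}$ modulo $\Rel$. The $\theta(a_{ij})$ with $i,j<n$ generate a subgroup of index $2$ in $D$. Hence, by induction, the $f_{ij|kl}$ with all indices less than $n$ generate a submodule of $W/\Rel$ which is spanned over $\Z$ by $2r_{n-1}$ elements. Let $Q$ be the quotient by this submodule. Since $r_n=2r_{n-1}+n-1$, we must span $Q$ by $n-1$ elements.

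In the rest of this step $i,j,k,l$ are distinct and less than $n$. The module $Q$ is generated by the classes
\[h_{ij}=(u_l-1)E_{ij}=(u_i-u_j)E_{ln}.\]
They do not depend on $l$, because $f_{ij|kl}=0$ in $Q$. The first expression gives
\[h_{ji}=-h_{ij},\qquad u_lh_{ij}=-h_{ij},\qquad u_jh_{ij}=-u_ih_{ij}.\]
The second gives $h_{ij}+h_{jk}=h_{ik}$, as a fourth index $l<n$ is available. Since $(u_i+1)h_{jk}=0$, the element $q_i=(u_i+1)h_{ij}$ does not depend on $j$. Furthermore $q_i-q_j=(u_i+u_j+2)h_{ij}=2h_{ij}$. As $\Z[D]h_{ij}$ is spanned by $h_{ij}$ and $q_i$, the group $Q$ is spanned by $q_1,h_{12},\dots,h_{1,n-1}$, as required.

\smallskip\noindent\emph{Step 4.} We now know that $V$ is the kernel of $\partial:C/W\to\Z[D]/\partial W$. By Step 2 the image of this map is free abelian of rank $n$. So $V$ is a direct summand of the abelian group $C/W$, of rank $n(n-2)$. On the summand generated by $da_{ij}$, the element $\zeta$ acts as $(n-2)u_k$, where $k\neq i,j$. Thus $T=(n-2)U$ on $C/W$, where $U^2=1$ and $\lambda_{ij}U=\pm\lambda_{ij}$. Since $V$ is a direct summand preserved by $T$, it is preserved by $U$. Finally $\chi U=\chi$ by \eqref{eq:sign}.
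\end{proof}

\section{The congruence subgroup problem}\label{sec:csp}

Throughout this section $L$ is ample, and $P,V,\tau,\chi,M$ are as in Section \ref{sec:ab}. We extend $\tau$ and $\chi$ to the profinite completion $\widehat V$. We use the following result of Grigorchuk; see also \cite{BSZ12}.

\begin{theorem*}[\cite{Gri00}]
Every non-trivial normal subgroup of a branch group $G$ contains $\rist_G(m)'$ for some $m$.
\end{theorem*}

\subsection{The profinite completion}

We decorate each vertex with the class of the state there. Garrido and \v Suni\'c \cite{GS25} used such portraits, with classes modulo a branching subgroup, to describe branch completions. For $g\in L$, the function $\mu=\mu_g:v\mapsto[g_v]$ satisfies
\begin{equation}\label{eq:portrait}
\tau\mu(v)=\sum_{x\in X}\mu(vx),\qquad\chi\mu(v)=g(v)P'.
\end{equation}

\begin{lemma}\label{lem:finite}
Let $g\in\Aut(\T)$ have all labels in $P$ and all states on level $m$ in $L$. Let $\mu$ be a $V$-valued function on the vertices of length at most $m$, with $\mu(v)=[g_v]$ for $|v|=m$. If \eqref{eq:portrait} holds for $|v|<m$, then $g\in L$ and $\mu_g$ extends $\mu$.
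\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:member} to the states on levels $m-1,\dots,0$ in turn.
\end{proof}

\begin{corollary}\label{cor:rist}
For $|v|=m$ we have $\rist_L(v)=v*\{g\in L\mid[g]\in V_m\}$, where
\[V_m=\{\tau^m\alpha\mid\alpha\in\ker(\chi\tau^i)\text{ for }0\leq i<m\}.\]
Moreover $V_m\cap M=\tau^mM$, and $L$ is a branch group.
\end{corollary}

\begin{proof}
If $v*g\in L$ has class $\alpha$, then its states along the path to $v$ have classes $\tau^i\alpha$, and all but possibly the last have trivial root label. So $[g]\in V_m$. Lemma \ref{lem:finite} gives the converse. The formula for $V_m\cap M$ follows from the definitions. Since $\tau$ is injective on the finitely generated group $M$, the index $|M:\tau^mM|=|M:\tau M|^m$ is finite. Hence $\rist_L(m)$ has finite index in $X^m*L$, and so in $\Stab_L(m)$. Finally, an ample group is self-replicating, hence level transitive.
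\end{proof}

\begin{theorem}\label{thm:completion}
The map $g\mapsto(\mu_g,g)$ identifies $\widehat L$ with the group of all pairs $(\mu,g)\in\widehat V^{X^*}\rtimes\Aut(\T)$ such that $g$ has all labels in $P$ and \eqref{eq:portrait} holds at every vertex.
\end{theorem}

\begin{proof}
These pairs form a profinite group $\Omega$, into which $L$ maps homomorphically. Completion is exact on finitely generated abelian groups. So a solution over $\widehat V$ of the linear equations in \eqref{eq:portrait} for $|v|<m$ can be approximated by solutions over $V$. The conditions involving $\chi$ are open. By Lemma \ref{lem:finite}, $L$ is dense in $\Omega$.

It remains to show that every normal subgroup $N$ of finite index in $L$ is open in the induced topology. For some $m$, it contains $\rist_L(m)'\geq X^m*L''$. The commutator of the elements $(g,g^{-1},1,\dots,1)$ and $(h,1,h^{-1},1,\dots,1)$ of $L'$ is $([g,h],1,\dots,1)$, and similarly in the other coordinates. So
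\begin{equation}\label{eq:second}
\rist_L(m)'\geq X^{m+1}*L'.
\end{equation}
Now $\Stab_L(m+1)/(X^{m+1}*L')$ embeds in $V^{X^{m+1}}$, and a finitely generated abelian group induces the full profinite topology on each of its subgroups. So there is an $e\geq1$ such that $N$ contains every $g\in\Stab_L(m+1)$ with $\mu_g(v)\in eV$ for all $|v|=m+1$. These elements form an open subgroup.
\end{proof}

\subsection{Branch and rigid kernels}

We realize $\widehat M[[\partial\T]]$ as the group of functions $\nu:X^*\to\widehat M$ with $\nu(v)=\sum_x\nu(vx)$ for all $v$.

\begin{theorem}\label{thm:general}
Let $G$ be a diagonal extension of an ample group $L$. Then $G$ is a branch group, and the following hold.
\begin{enumerate}
\item The branch kernel of $G$ is $\widehat M[[\partial\T]]$, on which $L$ acts by permuting $\partial\T$.
\item The congruence kernel $\mathcal K$ and the rigid kernel $\mathcal R$ of $G$ fit in exact sequences
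\begin{gather*}
1\to\widehat M^{\,\mathbb N}\to\mathcal K\to(G\cap\overline L)/L\to1,\\
1\to\prod_{m\geq1}(M/\tau^mM)^{(n-1)n^{m-1}}\to\mathcal R\to(G\cap\overline L)/L\to1.
\end{gather*}
\item $G$ is regular branch if and only if $\tau M=M$.
\item $G$ is just infinite if and only if $V$ is finite.
\end{enumerate}
\end{theorem}

\begin{proof}
An element of $G$ with a trivial first level state lies in $L$. So $\rist_G(v)=\rist_L(v)$ for $v\neq\varnothing$. Hence $G$ is branch and has the same branch kernel as $L$.

By Theorem \ref{thm:completion}, the congruence kernel $\mathcal K_L$ of $L$ consists of the functions $\mu$ with values in $\ker\chi$ and with $\tau\mu(v)=\sum_x\mu(vx)$. These equations force all values to lie in $\widehat M$. The values at the root and at the vertices not ending in the letter $n$ may be chosen freely in $\widehat M$, and they determine the others. There are $(n-1)n^{m-1}$ such vertices on level $m\geq1$. In particular $\mathcal K_L\cong\widehat M^{\,\mathbb N}$.

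The branch kernel $\mathcal B$ is the intersection of the closures of the groups $\rist_L(m)$. By Corollary \ref{cor:rist}, it consists of those $\mu\in\mathcal K_L$ with $\mu(v)\in\tau^{|v|}\widehat M$ for all $v$. Since $\tau$ is injective on $\widehat M$, the substitution $\mu(v)=\tau^{|v|}\nu(v)$ proves (1). If the condition $\mu(v)\in\tau^{|v|}\widehat M$ holds at the freely chosen vertices, then it holds everywhere, by induction on the level. So $\mathcal K_L/\mathcal B$ is the product in (2).

The group $\widehat L$ is open and normal in $\widehat G$, with quotient $G/L$. We have $\mathcal K\cap\widehat L=\mathcal K_L$, and the image of $\mathcal K$ in $G/L$ is the kernel of $G/L\to\overline G/\overline L$. As $\mathcal R=\mathcal K/\mathcal B$, this proves (2).

For $|v|=m\geq1$, the index $|G:\pi_v(\rist_G(v))|$ equals $|G:L|\,|V:V_m|$, and
\[|M:\tau M|^m\leq|V:V_m|\leq|V:M|\,|M:\tau M|^m.\]
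This gives (3). If $V$ is finite, then every $\rist_G(m)'$ has finite index by \eqref{eq:second}, and $G$ is just infinite. Otherwise $G/L'$ is an infinite proper quotient.
\end{proof}

The finite group in (2) is found from the following description of $\overline L$.

\begin{lemma}\label{lem:closure}
Let $G$ be a diagonal extension of an ample group $L$.
\begin{enumerate}
\item If $P=A_n$ with $n\geq5$, then $\overline L$ consists of all automorphisms with even labels.
\item If $P=S_n$ and there is an integer $k$ with $\sum_x\sgn g_x=k\sgn g$ for all $g\in G$, then $G\leq\overline L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{thm:completion}, an automorphism $g$ with labels in $P$ lies in $\overline L$ exactly when \eqref{eq:portrait} has a solution $\mu$. In (1), take $\mu=0$. In (2), we have $\chi\tau=k\chi$, and for $g\in G$ we build $\mu$ level by level. At the root and at vertices not ending in $n$, choose any value with the required sign. Define $\mu(vn)$ by the linear equation at $v$. It too has the required sign, because $\sum_x\sgn g(vx)=k\sgn g(v)$.
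\end{proof}

Both sides of the identity in (2) are homomorphisms, and neither is altered by the change of basis. Evaluating on generators shows that it holds with $k=n-2$ in $\Gamma_n$, and with $k=1$ in a spinal Hanoi group.

\subsection{The three families}

\begin{theorem}\label{thm:Gn}
For $n\geq4$, the congruence kernel and the branch kernel of $G_n$ both equal the permutation module $M_n[[\partial\T]]$, with $M_n$ as in the introduction. Moreover $K_n/K_n'\cong M_n$ for $n\geq5$, and $K_4/K_4'\cong M_4\times(\Z/2\Z)^2$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:Gn}, Theorem \ref{thm:general} applies with $G=L=G_n$. Here $\tau=1$, so the rigid kernel is trivial, and $M$ is the kernel of the surjection $\chi:(\Z/(n-1)\Z)^n\to P/P'$. The target has order $3$ for $n=4$ and is trivial for even $n\geq6$. For odd $n$, the map is the sum of the coordinates modulo $2$. Hence $M\cong M_n$.

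By Corollary \ref{cor:rist}, $K_n=\{g\mid[g]\in M\}$. With $\Phi$ as in the proof of Proposition \ref{prop:member}, we get $K_n/\ker\Phi\cong M\times P'$. We check that $\ker\Phi\leq K_n'$. The computation preceding \eqref{eq:second} gives $X*G_n'\leq(\ker\Phi)'$. The quotient $\ker\Phi/(X*G_n')$ is the group of vectors $b\in V^X$ with sum zero, and it is spanned by its elements $b-b^\sigma$ with $\sigma\in P'$. For $n\geq5$ this follows from double transitivity, and for $n=4$ from $4b=\sum_{\sigma\in P'}(b-b^\sigma)$. Therefore $K_n/K_n'\cong M\times P'/P''$.
\end{proof}

Thus the $2$-part of $K_4/K_4'$ does not survive in the congruence kernel.

\begin{theorem}\label{thm:hanoi}
For $n\geq3$, the group $\Gamma_n$ is branch and not just infinite. It is regular branch if and only if $n=3$. Its branch kernel is isomorphic to $\widehat\Z^{\,n(n-2)}[[\partial\T]]$. Its congruence kernel and rigid kernel have normal subgroups
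\[
\widehat\Z^{\,\mathbb N}\qquad\text{and}\qquad\prod_{m\geq1}\big(\Z/(n-2)^m\Z\big)^{(n-1)(n-2)n^m}
\]
respectively, in both cases with quotient $(\Z/2\Z)^{n-1}$.
\end{theorem}

\begin{proof}
Let $L$ be as in Proposition \ref{prop:hanoi}. By Proposition \ref{prop:hanoiab}, $M=\ker\chi\cong\Z^{n(n-2)}$ and $\tau^mM=(n-2)^mM$. By Lemma \ref{lem:closure}, $(\Gamma_n\cap\overline L)/L=\Gamma_n/L\cong(\Z/2\Z)^{n-1}$. Now apply Theorem \ref{thm:general}.
\end{proof}

For $n=3$ we recover the Klein four-group of \cite{BSZ12}. For every $n\geq4$ the rigid kernel has elements of infinite order.

\begin{theorem}\label{thm:spinal}
Let $G$ be a spinal Hanoi group with root group containing $A_n$, $n\geq7$, and let $B_y,F,\Lambda,\theta,D$ be as in Definition \ref{def:D}. Let $F^+$ be the kernel of $\sgn$ on $F$. Then $G$ is regular branch, its rigid kernel is the finite group $\theta(F^+)$, and its branch kernel is $\widehat M[[\partial\T]]$, where $M=(\Lambda\cap F^+)/\Lambda'$. It is just infinite if and only if at most one of the groups $\theta(B_y)$ is non-trivial.
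\end{theorem}

\begin{proof}
Let $L$ be as in Proposition \ref{prop:spinal}. Since $\chi\tau=\chi$, Proposition \ref{prop:spinalab} gives $M=\ker\chi=(\Lambda\cap F^+)/\Lambda'$ and $\tau M=M$. The rank in that proposition is zero if at most one $\theta(B_y)$ is non-trivial, and is positive otherwise. By Theorem \ref{thm:general}, it remains to identify $(G\cap\overline L)/L$.

If $L$ has root group $S_n$, this group is $D=\theta(F^+)$ by Lemma \ref{lem:closure}(2). If $L$ has root group $A_n$, then $\sgn$ factors through $D$. It is invariant under $\beta$, by the conjugacy statement in Proposition \ref{prop:spinal}. So in the new basis all labels of an element of $G$ have the same sign, and Lemma \ref{lem:closure}(1) again gives $\theta(F^+)$.
\end{proof}

\begin{corollary}\label{cor:every}
Every finite group $Q$ is the rigid kernel of a spinal Hanoi group with root group $S_n$, for some $n\geq7$.
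\end{corollary}

\begin{proof}
Take $X=\{0\}\sqcup(Q\times\{1,\dots,6\})$, and define $p:X\to Q$ by $p(0)=1$ and $p(r,i)=r$. For $q\in Q$, let $\sigma_q$ fix $0$ and send $(r,i)$ to $(rq,i)$. Use the generators $a(\sigma_q,0)$, together with all $a(\sigma,y)$ in which $\sigma$ is a transposition within a fiber of $p$. The root group contains every transposition moving $0$, so it is $S_n$.

The generators of the second kind label loops, so $D$ is a quotient of $Q$. Conversely, for each $a\in B_y$ there is a unique $q\in Q$ with $p(z^a)=p(z)q$ for all $z\neq y$. This defines an epimorphism $F\to Q$ which kills $\Lambda$. Thus $D\cong Q$. Since $\Lambda$ contains odd elements, $\theta(F^+)=D$.
\end{proof}

\begin{remark}\label{rem:question}
Let $n=7$, and let $G$ be generated by $b_i=a(\rho_i,i)$, where $\rho_1,\dots,\rho_7$ are
\[(2,5)(3,6)(4,7),\quad(3,4),\quad(1,2),\quad(2,3),\quad(6,7),\quad(5,7),\quad(5,6).\]
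The root group is $S_7$. The generators $b_2,\dots,b_7$ label loops. The edges labeled $b_1$ are exactly those between $\{1,2,3,4\}$ and $\{5,6,7\}$. So $D=\langle\theta(b_1)\rangle$ has order $2$, and $G$ is just infinite by Theorem \ref{thm:spinal}. However, $(b_1,b_1^{-1},1,\dots,1)\notin G$ by \eqref{eq:diag}. Hence the sufficient condition for just infiniteness in \cite{CGN26} is not necessary.
\end{remark}

\section{Subgroups of finite index}\label{sec:finiteindex}

Let $n\geq4$, and let $H$ be a level transitive subgroup of finite index in $G_n$. Then $\widehat H$ is open in $\widehat{G_n}$, and the congruence kernel of $H$ is $\widehat H\cap M_n[[\partial\T]]$. For $\xi\in\partial\T$, let $\alpha\delta_\xi$ be the measure of mass $\alpha$ concentrated at $\xi$, and put
\[M_H=\{\alpha\in M_n\mid\alpha\delta_\xi\in\widehat H\}.\]
This subgroup does not depend on $\xi$, because $\widehat H$ is transitive on $\partial\T$. For $d\mid n-1$, Skipper's group $H_{n,d}$ is the kernel of the homomorphism $\epsilon_d:G_n\to\Z/d\Z$ sending every $a_i$ to $1$. It is level transitive, since by Proposition \ref{prop:member} it contains every automorphism with a single non-trivial label, lying in $P'$.

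\begin{theorem}\label{thm:finiteindex}
The branch kernel of $H$ is $M_H[[\partial\T]]$. The rigid kernel is the image of $\widehat H\cap M_n[[\partial\T]]$ in $(M_n/M_H)[[\partial\T]]$. It is trivial if $H$ contains a level stabilizer of $G_n$, and infinite otherwise. For $H=H_{n,d}$, it is the group of measures of total mass zero in $(\Z/d'\Z)[[\partial\T]]$, where $d'=d/\gcd(d,2)$.
\end{theorem}

\begin{proof}
Let $\nu\in M_n[[\partial\T]]$. For each $m$, it is a product of elements in the closures of the groups $\rist_{G_n}(v)$, $|v|=m$. Comparing supports shows that the factor at $v$ must be the restriction $\nu|_v$ of $\nu$ to the rays through $v$. Since $\widehat H$ is open, the closure of $\rist_H(v)$ is the intersection of $\widehat H$ with the closure of $\rist_{G_n}(v)$. So $\nu$ lies in the branch kernel of $H$ exactly when $\nu|_v\in\widehat H$ for all $v$.

Again because $\widehat H$ is open, it contains all measures vanishing on some fixed level $m_0$. If $|v|\geq m_0$ and $\xi$ passes through $v$, then $\nu|_v-\nu(v)\delta_\xi$ is such a measure. For these $v$ the condition therefore reads $\nu(v)\in M_H$, and additivity takes care of the shorter $v$. This identifies the branch kernel, and hence the rigid kernel.

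The rigid kernel is open in $(M_n/M_H)[[\partial\T]]$. So it is trivial if $M_H=M_n$, and infinite otherwise. The equality $M_H=M_n$ means that $\widehat H$ contains the congruence kernel of $G_n$. By compactness, this holds exactly when $H$ contains a level stabilizer.

For $H=H_{n,d}$, a measure $\nu$ lies in $\widehat H$ if and only if $\epsilon_d(\nu(\varnothing))=0$. Thus $M_n/M_H\cong\epsilon_d(M_n)$, and the rigid kernel consists of the measures of total mass zero. Finally $\epsilon_d(M_n)=2(\Z/d\Z)$. Indeed $[a_1a_2]\in M_n$ for every $n$; for even $n$ the number $d$ is odd; and for odd $n$ all elements of $M_n$ have even coordinate sum. This group is cyclic of order $d'$.
\end{proof}

\end{document}
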